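\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Win}{Win}
\DeclareMathOperator{\cone}{cone}

\title{The Decidability Border of Robot Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a robot game, Adam and Eve alternately add vectors from two finite sets to a point of $\Z^n$, and Eve wins if one of her moves ends at the origin. Niskanen, Potapov and Reichert published a proof that determining the winner is undecidable for $n=2$. We show that this theorem is incorrect: the problem is decidable, and it is EXPSPACE-complete. We then prove undecidability with the smallest possible dimension and the smallest possible number of Adam's moves. There is a fixed game in dimension three, in which Adam has two moves, whose winning set is undecidable. The same holds in dimension two if the target consists of two points, or if Eve also wins when a move of Adam ends at the origin.
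\end{abstract}

\section{Introduction}

A system that must work correctly in a hostile environment is naturally modelled as a game, and its verification amounts to finding the winner. Unbounded counters quickly make this task undecidable, so it is useful to know exactly which features of a counter game are responsible.

\emph{Robot games}, introduced by Doyen and Rabinovich \cite{DR}, keep the counters and discard everything else. A game is given by two finite sets $A,E\subseteq\Z^n$. In every round Adam adds an element of $A$ to the current vector, and then Eve adds an element of $E$. Eve wins if some round ends at the origin. Doyen and Rabinovich asked whether the winner can be decided for $n=2$. The main theorem of Niskanen, Potapov and Reichert \cite{NPR16}, stated again in the journal version \cite{NPR20}, is that it cannot. Their construction gives Adam eight moves, and they ask whether there is a single universal game, in which only the initial vector varies.

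In this paper we show that their theorem is false, and we determine where undecidability does begin.
\begin{itemize}
\item Two-dimensional robot games have effectively semilinear winning sets, and finding the winner is EXPSPACE-complete. The lower bound holds when Adam has two moves (Theorem~\ref{thm:upper} and Corollary~\ref{cor:complete}).
\item There is a fixed three-dimensional robot game, with two moves for Adam, whose winning set is $\Sigma^0_1$-complete (Corollary~\ref{cor:undec}(a)). Neither the dimension nor the number of Adam's moves can be lowered.
\item Two-dimensional undecidability becomes true after a small change of the rules, and then it holds for a fixed game with two moves for Adam. It suffices to add one more target point, or to count a visit to the origin after either player's move (Corollary~\ref{cor:undec}(b),(c)).
\end{itemize}

The reason for decidability is that the sum of two winning vectors is winning. In Section~\ref{sec:shape} we deduce that, in every dimension, the winning set lies between the lattice points of a rational cone and a translate of that set. In the plane, what remains undetermined is covered by two strips, and in Section~\ref{sec:plane} we solve the game there with one counter. Section~\ref{sec:two} contains the lower bounds, all obtained from one simulation of games with states. The Appendix shows where the reduction of \cite{NPR16} fails.

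\medskip
\noindent\textbf{Previous research:}
Arul and Reichert \cite{AR} proved that one-dimensional robot games are EXPTIME-complete. They observed that the winning set is closed under addition, computed its greatest common divisor by saturation, and applied a bound for the Frobenius problem. Section~\ref{sec:shape} extends their approach to higher dimensions. Our strategy for crossing the cone is in the spirit of Blackwell's approachability \cite{Bl} and of the convex approximation game of Le~Roux, Pauly and Raskin \cite{LPR}.

Undecidability in dimension three is due to Reichert's thesis \cite{Re15}, as reported in \cite{NPR16}. Our proof does not depend on it, and what we add in that dimension is a fixed game with two moves for Adam. If both players have two moves, the winner can be found in polynomial time in any dimension \cite{HNP}. Games with control states are EXPSPACE-complete with one counter \cite{Hu,JOS,NPR20} and undecidable with two \cite{Re16}.

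Two devices in Section~\ref{sec:two} come from \cite{NPR16}: states are named by powers of an integer, and a small modulus forces Eve to cancel Adam's move. Keeping finite control in residue classes is also familiar from impartial lattice games \cite{Fi,LW}. The new ingredient is a colouring of the states by Adam's last move. It lets him punish every false move of Eve without having any checking moves.

\section{Notation and Definitions}

We write $\norm{x}$ for the maximum norm and $\eps_1,\dots,\eps_n$ for the unit vectors. For a finite set $S$, $\cone(S)$ is the set of its linear combinations with non-negative real coefficients, and $\cone(\emptyset)=\{0\}$. Input numbers are written in binary.

A \emph{robot game} is a pair $(A,E)$ of non-empty finite subsets of $\Z^n$. A \emph{position} is the current vector at the start of a round. From position $x$, Adam chooses $a\in A$, then Eve chooses $e\in E$, and the next position is $x+a+e$. We call $a+e$ the \emph{step} of the round. For $X\subseteq\Z^n$ let
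\[
\Pre(X)=\{x\in\Z^n\mid \forall a\in A\ \exists e\in E:\ x+a+e\in X\}.
\]
For $F\subseteq\Z^n$, let $\Win(F)$ be the set of positions from which Eve can force a position in $F$. It is the least set $X\supseteq F$ with $\Pre(X)\subseteq X$. The \emph{winning set} of the game is $W=\Win(\{0\})$. As $A$ is finite, $W$ is the union of the sets $W_0=\{0\}$ and $W_{j+1}=W_j\cup\Pre(W_j)$. In particular it is recursively enumerable. The \emph{rank} of $x\in W$ is the least $j$ with $x\in W_j$. The decision problem asks, given $A$, $E$ and $x_0$, whether $x_0\in W$.

As in \cite{DR,AR}, the initial position $0$ is winning. If at least one round must be played, only the instance $x_0=0$ changes. It becomes the question whether $0\in\Pre(W)$, which takes $|A||E|$ queries to $W$. In \cite{DR,AR,NPR16} the origin counts only at the end of a round. We use the name \emph{either-turn rule} for the variant in which Eve also wins when Adam's move ends at the origin.

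A \emph{counter reachability game} (CRG) of dimension $n$ is a finite directed graph with edge labels in $\Z^n$. Each vertex belongs to Eve or to Adam, and some vertices are final. In a configuration $(s,c)$, where $c\in\Z^n$, the owner of $s$ chooses an edge $(s,u,s')$, and the play moves to $(s',c+u)$. Eve wins a play exactly when it visits a configuration $(s,0)$ with $s$ final.

A \emph{unary one-counter game} has finitely many states, divided between the players, and a counter with values in $\N$. A transition changes the counter by at most one, and may be conditional on the counter being zero or being positive. Eve's aim is to reach a designated state.

We use three known results.

\begin{theorem}[\cite{Se,Ca}]\label{thm:serre}
The winner of a unary one-counter game, from a given state with counter zero, can be found in polynomial space. For every state, the set of counter values from which Eve wins is effectively ultimately periodic.
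\end{theorem}

The first statement is a special case of Serre's theorem on one-counter parity games. The second is the effective regularity of winning regions in pushdown reachability games.

\begin{theorem}[\cite{Hu}]\label{thm:hunter}
It is EXPSPACE-hard to decide whether Eve wins a one-dimensional CRG from a given configuration.
\end{theorem}

Hunter's games also have zero tests, and he shows how to eliminate them. The third result is standard, cf.\ \cite{Re16}. Since we need it for a fixed graph, a proof is included in the Appendix.

\begin{theorem}\label{thm:crg}
There is a fixed two-dimensional CRG in which the set of configurations won by Eve is $\Sigma^0_1$-complete.
\end{theorem}

\section{Winning sets of robot games in any dimension}\label{sec:shape}

In this section the dimension $n$ is fixed but arbitrary. We describe the winning set up to a translation.

\begin{theorem}\label{thm:shape}
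Given a robot game $(A,E)$ in $\Z^n$, one can compute in polynomial time a vector $z$ and generators of a subgroup $L\subseteq\Z^n$ such that, for
\[
D_a=(a+E)\cap L\quad(a\in A)\qquad\text{and}\qquad C=\bigcap_{a\in A}\cone(-D_a),
\]
we have
\begin{equation}\label{eq:sandwich}
z+(C\cap L)\ \subseteq\ W\ \subseteq\ C\cap L .
\end{equation}
\end{theorem}

The idea is that Eve can steer across the cone with a bounded error, and that a bounded error is harmless if she aims at $z$ instead of the origin. The proof has three parts.
\begin{itemize}
\item Adam wins outside $C\cap L$ (Lemma~\ref{lem:outer}).
\item The winning set contains arbitrarily large balls of $L$ (Lemma~\ref{lem:ball}).
\item From every point of $C\cap L$, Eve can force the play into one fixed ball of $L$ around the origin (Lemma~\ref{lem:steer}).
\end{itemize}

Put $D=A+E$ and $N=|A||E|$. Let $M$ be the least positive integer with $\norm{v}\le M$ for all $v\in D$. We construct $L$ by saturation, starting from $L_0=\{0\}$. As long as some vector of $-D$ lies in $\Pre(L_i)\setminus L_i$, choose one, call it $g_{i+1}$, and put $L_{i+1}=L_i+\Z g_{i+1}$. The chosen vectors are distinct, so the process stops after $k\le N$ steps. Let $L=L_k$. Membership in a subgroup given by generators is a system of linear equations over $\Z$, so the construction takes polynomial time.

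\begin{lemma}[{\cite[Proposition~1]{AR}} for $n=1$]\label{lem:add}
$W+W\subseteq W$.
\end{lemma}
\begin{proof}
Let $x,y\in W$. The available moves do not depend on the position. From $x+y$, Eve therefore forces the position $y$ by replying as she would from $x$. She then wins from $y$.
\end{proof}

\begin{lemma}\label{lem:outer}
$W\subseteq C\cap L$.
\end{lemma}
\begin{proof}
Let $x\in\Pre(L)$. Then $x+v\in L$ for some $v\in D$. The set $\Pre(L)$ is invariant under translation by $L$, so it contains $x-(x+v)=-v$. As the saturation has stopped, $-v\in L$, and hence $x\in L$. Thus $\Pre(L)\subseteq L$, which gives $W\subseteq L$.

Now fix $a\in A$. We show by induction on the rank that every $x\in W$ lies in $\cone(-D_a)$. This is clear for $x=0$. Otherwise there is $v\in a+E$ such that $x+v$ is in $W$ and has smaller rank. Both $x$ and $x+v$ are in $L$, so $v\in D_a$. Hence $x=(x+v)+(-v)\in\cone(-D_a)$.
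\end{proof}

The next lemma serves only to bound the size of $z$. Put
\[
J=(2nM+1)^n,\qquad K=J+n\cdot n!\,M^{n-1}(1+JM).
\]

\begin{lemma}\label{lem:short}
Let $0\le i\le k$ and let $r\ge1$ be an integer. Every $y\in L_i$ with $\norm{y}\le r$ is a sum of at most $Kr$ terms from $\{\pm g_1,\dots,\pm g_i\}$.
\end{lemma}
\begin{proof}
For $i=0$ take the empty sum. Otherwise choose among $g_1,\dots,g_i$ a basis of their real span, and let $\Lambda$ be the group generated by this basis. Every coset of $\Lambda$ in $L_i$ contains an integer vector whose coordinates in the basis lie in $[0,1)$. Such a vector has norm at most $nM$, so $|L_i/\Lambda|\le J$.

The Cayley graph of $L_i/\Lambda$ with generators $\pm g_j$ is connected and has at most $J$ vertices. By subtracting at most $J$ terms $\pm g_j$ from $y$ we thus obtain a vector $y'\in\Lambda$, and $\norm{y'}\le r+JM$. The coordinates of $y'$ in the basis are integers. Cramer's rule, applied to a maximal non-singular square submatrix of the basis, bounds each of them in absolute value by $n!\,M^{n-1}(r+JM)$. In total we use at most $J+n\cdot n!\,M^{n-1}(r+JM)\le Kr$ terms.
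\end{proof}

Define $p_0=0$ and $p_{i+1}=(4MK+1)p_i+g_{i+1}$ for $0\le i<k$.

\begin{lemma}\label{lem:ball}
For $0\le i\le k$ the following hold.
\begin{enumerate}[(a)]
\item $p_i\in W$, and $p_i\pm g_j\in W$ for $1\le j\le i$.
\item $Kr\,p_i+y\in W$ for every integer $r\ge1$ and every $y\in L_i$ with $\norm{y}\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $i$, (a) implies (b). Indeed, by Lemma~\ref{lem:short}, $Kr\,p_i+y$ is a sum of exactly $Kr$ vectors of the form $p_i$ or $p_i\pm g_j$ with $j\le i$, and Lemma~\ref{lem:add} applies.

Statement (a) holds for $i=0$. Assume (a) and (b) for some $i<k$, and put $g=g_{i+1}$ and $q=2MKp_i\in W$. Since $g\in\Pre(L_i)$, for every $a\in A$ there is $v\in a+E$ with $g+v\in L_i$. As $\norm{g+v}\le 2M$, statement (b) with $r=2M$ gives $q+g+v\in W$. Hence $q+g\in\Pre(W)\subseteq W$. Now, for $j\le i$,
\begin{align*}
p_{i+1}&=p_i+q+(q+g), & p_{i+1}+g&=p_i+2(q+g),\\
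p_{i+1}\pm g_j&=(p_i\pm g_j)+q+(q+g), & p_{i+1}-g&=p_i+2q .
\end{align*}
Each right-hand side is a sum of elements of $W$. This proves (a) for $i+1$.
\end{proof}

\begin{lemma}\label{lem:steer}
Let $R=4NM$. From every $x\in C\cap L$, Eve can force a position $y\in L$ with $\norm{y}\le R$.
\end{lemma}
\begin{proof}
We may assume $x\ne0$. Since $x\in C$, for every $a\in A$ there are a non-empty set $S_a\subseteq D_a$ and positive reals $\lambda_{a,v}$ with
\[
-x=\sum_{v\in S_a}\lambda_{a,v}\,v .
\]
For $v\in S_a$, let $\mu_{a,v}$ be the number of rounds so far in which Adam played $a$ and the step was $v$. Put
\[
\tau_a=\min_{v\in S_a}\frac{\mu_{a,v}}{\lambda_{a,v}},\qquad \tau=\sum_{a\in A}\tau_a .
\]
When Adam plays $a$, Eve picks $v\in S_a$ attaining the minimum $\tau_a$ and plays $v-a\in E$. All steps are then in $L$, and so are all positions. We claim that after every round
\begin{equation}\label{eq:inv}
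0\le\mu_{a,v}-\tau_a\lambda_{a,v}\le1\qquad(a\in A,\ v\in S_a).
\end{equation}
The lower bound follows from the definition of $\tau_a$. For the upper bound, the difference is initially $0$, the count $\mu_{a,v}$ is incremented only when the difference is $0$, and $\tau_a$ never decreases.

There are at most $N$ pairs $(a,v)$. By \eqref{eq:inv}, the current position is
\[
x+\sum_{a,v}\mu_{a,v}\,v=(1-\tau)x+\delta,\qquad\text{where }\norm{\delta}\le NM .
\]
Also by \eqref{eq:inv}, the number of rounds played is at most $N+\tau\sum_{a,v}\lambda_{a,v}$. So $\tau$ tends to infinity, whatever Adam does.

Consider the first round after which $\tau\ge1$, and let $\tau'<1$ and $\delta'$ be the values before that round. Its step is $(\tau'-\tau)x+\delta-\delta'$ and has norm at most $M$. Therefore
\[
(\tau-1)\norm{x}\le(\tau-\tau')\norm{x}\le M+2NM ,
\]
and the position after the round has norm at most $M+3NM\le R$.
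\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $z=KR\,p_k$. By induction $\norm{p_i}\le M(4MK+2)^i$. As $k\le N$, the vector $z$ has polynomially many bits and is computed in polynomial time. The second inclusion in \eqref{eq:sandwich} is Lemma~\ref{lem:outer}. For the first, let $x\in C\cap L$. From $z+x$, Eve replies as the strategy of Lemma~\ref{lem:steer} does from $x$. This forces a position $z+y$ with $y\in L$ and $\norm{y}\le R$, which is winning by Lemma~\ref{lem:ball}(b).
\end{proof}

\section{Robot games in two dimensions}\label{sec:plane}

We now answer the question of Doyen and Rabinovich.

\begin{theorem}\label{thm:upper}
Given a two-dimensional robot game $(A,E)$ and a vector $x_0$, it is decidable in exponential space whether Eve wins from $x_0$. Moreover, the winning set is effectively semilinear.
\end{theorem}

We first choose coordinates in which the boundary of $C$ lies on the axes. Theorem~\ref{thm:shape} then determines the winner whenever both coordinates are large. In the remaining positions only one coordinate can be large, and a single counter holds it.

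\begin{lemma}\label{lem:coords}
One can compute in polynomial time a non-singular matrix $T\in\Z^{2\times2}$ such that $T(C)=I_1\times I_2$, where each $I_j$ is one of $\{0\}$, $[0,\infty)$ and $\R$.
\end{lemma}
\begin{proof}
The cone $C$ is polyhedral. So it is the origin, the plane, a ray, a line, a half-plane, or a sector of angle less than $\pi$. In the first two cases take the identity matrix.

In the other cases, a non-zero boundary point of $C$ is a boundary point of some $\cone(-D_a)$. Hence every boundary ray of $C$ is parallel to a non-zero vector of $D$. These rays and the shape of $C$ are found by sorting the non-zero vectors of $D\cup-D$ by angle. Write $(v_1,v_2)^\perp=(-v_2,v_1)$. For a sector with sides parallel to $v,w\in D$, the rows of $T$ are the two inward normals, which have the form $\pm v^\perp$ and $\pm w^\perp$. For a ray, line or half-plane with boundary parallel to $v\in D$, the rows are $\pm v$ and $\pm v^\perp$, with suitable signs.
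\end{proof}

The map $T$ is an injective homomorphism of $\Z^2$, so the game $(TA,TE)$ has winning set $T(W)$. We apply $T$ to all of $A$, $E$, $x_0$, $L$, $D_a$, $C$ and $z$, and keep their names. We let $M$ bound the norms of the new steps. All numbers still have polynomially many bits, \eqref{eq:sandwich} still holds, and now $C=I_1\times I_2$. Put
\[
B=\norm{z}+1,\qquad X=\{x\in\Z^2\mid \min(|x_1|,|x_2|)<B\}.
\]

\begin{lemma}\label{lem:outside}
A position $x\in L\setminus X$ is winning if and only if $x\in C$.
\end{lemma}
\begin{proof}
Winning positions lie in $C$ by \eqref{eq:sandwich}. Conversely, let $x\in(C\cap L)\setminus X$. Note that $z\in C\cap L$, again by \eqref{eq:sandwich}. If $I_j=\{0\}$, then $x_j=z_j=0$. If $I_j=[0,\infty)$, then $x_j\ge B>z_j$. So $x_j-z_j\in I_j$ in every case. Thus $x-z\in C\cap L$, and $x\in W$.
\end{proof}

The \emph{restricted game} is played on $L$. At a position $x\in X\setminus\{0\}$, Adam chooses $a\in A$, Eve chooses $v\in D_a$, and the play moves to $x+v$. Eve loses if $D_a$ is empty. At $0$ the play stops and Eve wins. Outside $X$ the play stops, and Eve wins exactly when the position is in $C$. Adam wins infinite plays.

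\begin{lemma}\label{lem:restricted}
Eve wins the restricted game from $x\in L$ if and only if $x\in W$.
\end{lemma}
\begin{proof}
From $x\in W$, let Eve always move to a position of smaller rank. The play stays in $W\subseteq C\cap L$, so her steps are allowed in the restricted game. It stops at $0$ or at a point of $C\setminus X$, and she wins. Conversely, a winning strategy in the restricted game can be followed in the robot game. By Lemma~\ref{lem:outside} it forces a position in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $x_0\notin L$, Adam wins. Otherwise we present the restricted game as a unary one-counter game. Put $H=B+M+\norm{x_0}$. For $x\in\Z^2$, let $\bar x$ be obtained by replacing each coordinate with the nearest point of $[-H,H]$. We keep $\bar x$ in the state, and $|x_1-\bar x_1|+|x_2-\bar x_2|$ in the counter. For $x_0$ the counter is zero.

The choices of $a$ and $v$ are recorded in the state. The step $v$ is then carried out as $|v_1|$ horizontal and $|v_2|$ vertical unit steps, while the state remembers what is left of $v$. Throughout a round that starts in $X$, one coordinate stays below $B+M\le H$ in absolute value. So at most one coordinate of $\bar x$ equals $\pm H$, and the counter is the excess of that coordinate. A unit step in coordinate $j$ is performed as follows.
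\begin{itemize}
\item If $|\bar x_j|<H$, update $\bar x_j$.
\item If $|\bar x_j|=H$ and the step leads away from zero, increment the counter.
\item If $|\bar x_j|=H$ and the step leads towards zero, decrement the counter if it is positive, and update $\bar x_j$ otherwise.
\end{itemize}
Since $H\ge B$, the vector $\bar x$ determines whether $x=0$ and whether $x\in X$. It also determines whether $x\in C$, as this depends only on the signs of the coordinates. The stopping rules can thus be applied before each round, by moving to a winning or a losing sink.

The resulting game has $O(H^2(|A|+M^2))$ states. This is exponential in the size of the input, and the game can be written down in exponential time. By Theorem~\ref{thm:serre} and Lemma~\ref{lem:restricted}, we decide whether $x_0\in W$ in exponential space.

For the last claim take $x_0=0$. The points of $X$ with a given $\bar x$ form a single point or a half-line parametrised by the counter. By Theorem~\ref{thm:serre}, the points of $X$ from which Eve wins the one-counter game form an effectively semilinear set. Its intersection with $L$ is $W\cap X$. The set $W\setminus X=(C\cap L)\setminus X$ is effectively semilinear too. Taking the preimage under $T$ preserves this property.
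\end{proof}

\section{Robot games with two moves for Adam}\label{sec:two}

In this section we prove the lower bounds. Call a CRG \emph{normal} if
\begin{itemize}
\item it has one final vertex $f$, which belongs to Eve and has no outgoing edge;
\item every vertex of Adam has two outgoing edges, numbered $0$ and $1$, which may coincide;
\item it has at least one edge, and no edge is a loop.
\end{itemize}
Any CRG with a final vertex can be made normal in polynomial time. For every final vertex $s$, add a vertex $s^\circ$ of Eve and redirect to it all edges entering $s$. Give $s^\circ$ edges labelled $0$ to $s$ and to a new vertex $f$, which becomes the only final vertex. Plays that started at $s$ now start at $s^\circ$. Give all dead ends to Eve, and replace Adam's choices by binary trees whose additional edges are labelled $0$. Finally, subdivide every loop by a vertex of Eve. None of this changes the winner.

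\begin{theorem}\label{thm:sim}
Let $A=\{0,\eps_1\}$ and $F=\{0,9\eps_1\}$. From a normal CRG of dimension $n$ one can compute in polynomial time sets $E\subseteq\Z^n$ and $E'\subseteq\Z^{n+1}$, and from a configuration $(s,c)$ with $s\ne f$ a vector $x\in\Z^n$, such that the following are equivalent.
\begin{enumerate}[(i)]
\item Eve wins the CRG from $(s,c)$.
\item $x\in\Win(F)$ in the robot game $(A,E)$.
\item Eve wins $(A-10\eps_1,E+10\eps_1)$ from $x$ under the either-turn rule.
\item Eve wins the robot game $(A\times\{0\},E')$ from $(x,1)$.
\end{enumerate}
The sets $E$ and $E'$ do not depend on $(s,c)$.
\end{theorem}

The vertex of the CRG is stored in the residue of the first coordinate. Positions that encode a configuration will be called legal, and a play can develop in two ways.
\begin{itemize}
\item As long as Eve keeps the position legal, the players are playing the CRG (Lemma~\ref{lem:legal}).
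\item Once the position is illegal, Adam keeps it illegal forever (Lemma~\ref{lem:illegal}).
\end{itemize}
The second statement is proved one round at a time and for every illegal vector. So we never have to analyse what a long sequence of false moves might add up to.

Let $V$ be the set of vertices and $Q=V\times\{0,1\}$. We call the elements of $Q$ \emph{states}, and the second component of a state its \emph{colour}. An edge $(s,u,s')$ is \emph{$i$-available} if $s$ belongs to Eve, or if $s$ belongs to Adam and the edge has number $i$. For all $i,j\in\{0,1\}$ and every $i$-available edge $(s,u,s')$ we introduce the \emph{transition}
\[
\big((s,j),\,u,\,(s',i)\big).
\]
We add one extra transition, $((f,1),0,(f,0))$, which is needed only for (iii). The colour of a transition $(p,u,p')$ is the colour of $p'$. Every transition satisfies $p\ne p'$.

List the states as $q_0,\dots,q_{|Q|-1}$, with $q_0=(f,0)$ and $q_1=(f,1)$. Put $h(q_j)=4^j-1$ and $m=4^{|Q|}$, and define
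\[
\iota(q,c)=\big(3(mc_1+h(q)),\,c_2,\dots,c_n\big)\qquad(q\in Q,\ c\in\Z^n).
\]
The map $\iota$ is injective, and the vectors in its image are \emph{legal}. Thus a vector is legal exactly when its first coordinate is $3\xi$, with $\xi\equiv h(q)\pmod m$ for some state $q$. Note that $F=\{\iota(q_0,0),\iota(q_1,0)\}$.

For every transition $(p,u,p')$ of colour $i$, the set $E$ contains the move
\[
\iota(p',u)-\iota(p,0)-i\eps_1 .
\]
Its first coordinate is congruent to $-i$ modulo $3$. Finally, let
\[
E'=(E\times\{0\})\cup\{(e-t,-1)\mid e\in E,\ t\in F\},\qquad x=\iota((s,0),c).
\]

\begin{lemma}\label{lem:sidon}
Let $\ell\le3$. If two lists of $\ell$ states have the same sum of $h$-values modulo $m$, then they are equal up to order.
\end{lemma}
\begin{proof}
Add $\ell$ to both sums. Each becomes a sum of $\ell$ powers $4^j$ with $j<|Q|$, so it lies in $[0,m)$. Hence the two sums are equal. Their digits in base $4$ are the multiplicities of the states.
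\end{proof}

\begin{lemma}\label{lem:legal}
Suppose that from $\iota(q,c)$ Adam plays $i\eps_1$, and Eve plays the move of a transition $(p,u,p')$. The new position is legal if and only if the transition has colour $i$ and $p=q$. In that case it is $\iota(p',c+u)$.
\end{lemma}
\begin{proof}
If the colour is $i$ and $p=q$, direct addition gives $\iota(p',c+u)$. Conversely, let the new position be legal. Its first coordinate is divisible by $3$, so the colour is $i$. For some state $r$ we then have $h(q)+h(p')\equiv h(r)+h(p)\pmod m$. By Lemma~\ref{lem:sidon}, $p\in\{q,p'\}$. Since $p\ne p'$, we get $p=q$.
\end{proof}

\begin{lemma}\label{lem:illegal}
From every illegal position $y$, Adam has a move after which all replies of Eve lead to illegal positions. If $y_1\equiv1\pmod3$, then $\eps_1$ is such a move.
\end{lemma}
\begin{proof}
If $y_1\equiv1\pmod3$, Adam plays $\eps_1$. If $y_1\equiv2\pmod3$, he plays $0$. In both cases the first coordinate is then $2$ modulo $3$, and Eve can only make it $2$ or $1$.

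Now let $y_1=3\xi$. Suppose that for both $i=0$ and $i=1$, Eve can answer $i\eps_1$ with the move of a transition $(p_i,u_i,p_i')$ and reach a legal position, with state $r_i$. Divisibility by $3$ shows that $p_i'$ has colour $i$. We have
\begin{equation}\label{eq:return}
\xi-h(p_i)+h(p_i')\equiv h(r_i)\pmod m\qquad(i=0,1).
\end{equation}
Eliminating $\xi$ gives
\[
h(r_0)+h(p_0)+h(p_1')\equiv h(r_1)+h(p_1)+h(p_0')\pmod m .
\]
By Lemma~\ref{lem:sidon}, $p_0'$ is one of $r_0$, $p_0$ and $p_1'$. It is not $p_0$, because transitions change the state. It is not $p_1'$, because their colours differ. So $p_0'=r_0$, and \eqref{eq:return} gives $\xi\equiv h(p_0)\pmod m$. This means that $y$ is legal, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Let $Y=\Win(F)$ in the game $(A,E)$. Both points of $F$ are legal. By Lemma~\ref{lem:illegal}, every point of $Y$ is therefore legal.

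(i)$\Leftrightarrow$(ii). Let the position $\iota((s',j),c')$ stand for the configuration $(s',c')$. The positions that stand for $(f,0)$ are exactly those in $F$. An illegal position is lost for Eve, so we may restrict her to replies that lead to legal positions. Lemma~\ref{lem:legal} describes these replies. At a vertex of Adam, his move $i\eps_1$ forces her to follow edge number $i$. At a vertex of Eve other than $f$, she may follow any outgoing edge, whichever move Adam has played. At $f$, at most the extra transition is possible, and it does not change the configuration. Hence winning strategies translate in both directions.

(ii)$\Leftrightarrow$(iii). The shift by $10\eps_1$ does not alter the step of any round. Adam's moves $0$ and $\eps_1$ become $a_0=-10\eps_1$ and $a_1=-9\eps_1$. From $Y$, Eve forces the position $0$ or $9\eps_1$. At $9\eps_1$, the move $a_1$ ends at the origin, and after $a_0$ she reaches the origin by the extra transition. So she wins from $Y$ under the either-turn rule.

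From $y\notin Y$, Adam has a move after which every reply leads outside $Y$, because $\Pre(Y)\subseteq Y$. If $y_1\equiv1\pmod3$, Lemma~\ref{lem:illegal} allows him to choose $a_1$. When he plays in this way, no round ends at the origin. The move $a_1$ ends at the origin only from $9\eps_1$, which is in $Y$. The move $a_0$ ends at the origin only from $10\eps_1$, where he plays $a_1$. So the origin is never visited.

(ii)$\Leftrightarrow$(iv). Since $s\ne f$, we have $x\notin F$. If $x\in Y$, Eve follows her strategy in the first $n$ coordinates. When her move $e$ is about to reach a point $t\in F$, she plays $(e-t,-1)$ and wins.

Conversely, let Eve have a winning strategy from $(x,1)$. Fix for each element of $E'$ one expression as $(e,0)$ or $(e-t,-1)$. In the game $(A,E)$, Eve runs her winning strategy on the side and plays the corresponding vector $e$. A play from $(x,1)$ to the origin contains exactly one move of the form $(e-t,-1)$, because no move increases the last coordinate. When that play reaches the origin, the play in $(A,E)$ is therefore at $t\in F$.
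\end{proof}

Apply the equivalence of (i) and (iv), with $n=1$, to the games of Theorem~\ref{thm:hunter}. Together with Theorem~\ref{thm:upper}, this gives the exact complexity in the plane.

\begin{corollary}\label{cor:complete}
Deciding the winner of a two-dimensional robot game is EXPSPACE-complete, even if $A=\{(0,0),(1,0)\}$.
\end{corollary}

Next apply Theorem~\ref{thm:sim}, with $n=2$, to the fixed game of Theorem~\ref{thm:crg}.

\begin{corollary}\label{cor:undec}
In each of the following settings there is a fixed set of moves for Eve such that the set of initial vectors from which she wins is $\Sigma^0_1$-complete:
\begin{enumerate}[(a)]
\item dimension three, with the standard rules and $A=\{(0,0,0),(1,0,0)\}$;
\item dimension two, with the target $\{(0,0),(9,0)\}$ and $A=\{(0,0),(1,0)\}$;
\item dimension two, with the either-turn rule and $A=\{(-10,0),(-9,0)\}$.
\end{enumerate}
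\end{corollary}

Adam needs two moves in all three settings. If $A=\{a\}$, Eve wins from $x_0$ exactly when $t-x_0$ is a non-negative integer combination of $a+E$ for some target $t$. Under the either-turn rule the targets are $0$ and $-a$. This is an instance of integer programming, and hence in NP.

\medskip
\noindent\textbf{Final remarks:}
The universal robot game asked for in \cite{NPR16} exists in dimension three and does not exist in dimension two. The undecidability of three-dimensional matrix games was derived in \cite{NPR16} from the incorrect theorem. That statement remains true, and we give a new proof in the Appendix.

We have made no attempt to minimise the number of Eve's moves. By \cite{HNP}, she needs at least three in any undecidable game with the standard rules in which Adam has two. We leave the exact number open.

\begin{thebibliography}{99}
\bibitem{AR} A.~Arul and J.~Reichert. The complexity of robot games on the integer line. QAPL 2013. arXiv:1301.7700.
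\bibitem{Bl} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6:1--8, 1956.
\bibitem{Ca} T.~Cachat. Symbolic strategy synthesis for games on pushdown graphs. ICALP 2002.
\bibitem{DR} L.~Doyen and A.~Rabinovich. Robot games. Note, 2011; Research Report LSV-13-02, ENS Cachan, 2013.
\bibitem{Fi} A.~Fink. Lattice games without rational strategies. \emph{J. Combin. Theory Ser. A} 119, 2012.
\bibitem{HNP} V.~Halava, R.~Niskanen and I.~Potapov. On robot games of degree two. LATA 2015, LNCS 8977, 224--236.
\bibitem{Hu} P.~Hunter. Reachability in succinct one-counter games. RP 2015. arXiv:1407.1996.
\bibitem{JOS} P.~Jan\v{c}ar, P.~Osi\v{c}ka and Z.~Sawa. Countdown games, and simulation on (succinct) one-counter nets. \emph{Log. Methods Comput. Sci.} 19(1), 2023.
\bibitem{LW} U.~Larsson and J.~W\"astlund. From heaps of matches to the limits of computability. arXiv:1202.0664.
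\bibitem{LPR} S.~Le~Roux, A.~Pauly and J.-F.~Raskin. Minkowski games. arXiv:1609.07048.
\bibitem{Mi} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{NPR16} R.~Niskanen, I.~Potapov and J.~Reichert. Undecidability of two-dimensional robot games. MFCS 2016, LIPIcs 58, 73:1--73:13. arXiv:1604.08779.
\bibitem{NPR20} R.~Niskanen, I.~Potapov and J.~Reichert. On decidability and complexity of low-dimensional robot games. \emph{J. Comput. System Sci.} 107:124--141, 2020.
\bibitem{Re15} J.~Reichert. \emph{Reachability Games with Counters: Decidability and Algorithms}. PhD thesis, ENS Cachan, 2015.
\bibitem{Re16} J.~Reichert. On the complexity of counter reachability games. \emph{Fund. Inform.} 143, 2016.
\bibitem{Se} O.~Serre. Parity games played on transition graphs of one-counter processes. FoSSaCS 2006, 337--351.
\end{thebibliography}

\appendix
\section{Appendix}

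\begin{proof}[Proof of Theorem~\ref{thm:crg}]
By \cite{Mi}, there is a deterministic two-counter machine for which the set of $\ell\in\N$ such that it halts from $(s_0,(\ell,0))$ is $\Sigma^0_1$-complete. Eve's vertices are the states of this machine, four vertices $Z_1,Z_2,P_1,P_2$, and the only final vertex $f$, which has no outgoing edge.

The vertex $Z_j$ has loops labelled $\pm\eps_{3-j}$. The vertex $P_j$ has loops labelled $\pm\eps_{3-j}$ and $-\eps_j$. The halting state has loops labelled $\pm\eps_1$ and $\pm\eps_2$. Each of these five vertices has an edge labelled $0$ to $f$. So Eve wins from $(Z_j,c)$ exactly when $c_j=0$, from $(P_j,c)$ exactly when $c_j\ge0$, and always from the halting state.

An increment of counter $j$ becomes an edge labelled $\eps_j$. Suppose that from $s$ the machine goes to $s'$ if counter $j$ is zero, and otherwise decrements it and goes to $s''$. Then $s$ has two edges, each to a new vertex of Adam. The first is labelled $0$, and Adam continues to $s'$ or $Z_j$. The second is labelled $-\eps_j$, and Adam continues to $s''$ or $P_j$. All edges of Adam are labelled $0$.

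While Eve follows the run of the machine, a move of Adam to $Z_j$ or $P_j$ makes her win. At her first deviation, such a move makes her lose. Hence she wins from $(s_0,(\ell,0))$ exactly when the machine halts. The set of winning configurations is recursively enumerable because the game is finitely branching.
\end{proof}

\noindent\textbf{The earlier reduction:}
We refer to Section~4 of the arXiv version of \cite{NPR16}. None of our proofs depends on this discussion. There, states are numbered, and state $s$ with machine counters $c_1,c_2$ is represented by the vector
\[
(4c_1,\ Pc_2+8^s-1),
\]
where $P$ is four times a power of $8$. Two families of winning vectors are built into the construction.

First, for a state $s_{00}$ and every move $\alpha$ of Adam, checks included, Eve has the move $\textsc{Move}(s_{00},\top_{00})-\alpha$. So $(0,u)\in W$ for the odd positive number $u=8^{s_{00}}-1$. Second, the emptying gadget is designed so that
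\[
(4c_1,\ Pc_2+8^{\top_{++}}-1)\in W\qquad\text{for all }c_1,c_2\ge1,
\]
and the correctness argument relies on this. Since $\gcd(u,P)=1$, every large enough integer has the form $Pc_2+8^{\top_{++}}-1+\ell u$ with $c_2\ge1$ and $\ell\ge0$. By Lemma~\ref{lem:add}, there is then a constant $y_0$ such that $(4c_1,y)\in W$ whenever $c_1\ge1$ and $y\ge y_0$.

Take the machine that increments its two counters alternately forever. It never returns to $(0,0)$, so Eve ought to lose. Let her simulate it faithfully. If Adam plays a check, she wins by the lemmas of \cite{NPR16} on unjustified checks. If he never does, the play enters the winning region just found. So the lemmas of \cite{NPR16} cannot all hold. Adopting the either-turn rule would not repair the reduction, since that rule only helps Eve.

The faulty step is in the proof that Adam wins after an incorrect move of Eve. It argues that he can keep the coefficient of some power of $8$ non-zero. But Eve can keep changing these coefficients while she answers his checks, so they are unbounded. Carries then occur, and the integer can be zero although the coefficients are not.

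\medskip
\noindent\textbf{Matrix games:}
In a matrix game, as defined in \cite{NPR16}, each player has a finite set of integer matrices. The players apply them to a vector in turn, and Eve tries to reach a given target vector.

\begin{corollary}
There is a fixed three-dimensional matrix game, with two matrices for Adam, in which it is undecidable whether Eve wins from a given initial vector.
\end{corollary}
\begin{proof}
Take the game $(A,E)$ and the target set $F$ of Corollary~\ref{cor:undec}(b). Write vectors of $\Z^3$ as $(x,\eta)$ with $x\in\Z^2$. Replace every move $u$ of either player by the linear map $(x,\eta)\mapsto(x+\eta u,\eta)$. For $e\in E$ and $t\in F$, also give Eve the singular map $(x,\eta)\mapsto(x+\eta(e-t),0)$. The target is the zero vector, and the initial vector is $(x_0,1)$ with $x_0\notin F$.

Until Eve uses a singular map, the play follows the robot game. Afterwards the last coordinate is $0$, and every map fixes the vector. So she reaches the target exactly when her first singular map has parameters $e,t$ such that the move $e$ would reach $t$ in the robot game. She can force this if and only if $x_0\in\Win(F)$.
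\end{proof}

\end{document}
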